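\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,latexsym}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{corol}[equation]{Corollary}
\newtheorem{rem}[equation]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cu}{\operatorname{curl}}
\newcommand{\di}{\operatorname{div}}
\newcommand{\gr}{\operatorname{grad}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\XT}{X_{\rm \scriptscriptstyle T}}
\newcommand{\pt}{\pi_{\rm \scriptscriptstyle T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\DG}{\mathcal{D}^{\scriptscriptstyle\Gamma}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\uo}{u_n^{\scriptscriptstyle\Omega}}
\newcommand{\ug}{u_n^{\scriptscriptstyle\Gamma}}
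\newcommand{\nn}{\mathfrak{n}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\eop}{\hfill$\Box$\medskip}

\title{On the Steklov eigenproblem for Maxwell's equations in Lipschitz domains: spectral representations and Weyl's law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
{\bf Abstract:} Lamberti and Stratis introduced a Steklov problem for the operator $\cu\cu-\alpha-\theta\gr\di$. They used it to expand traces and an interior Calder\'on operator in Fourier series, on domains of class $C^{1,1}$ and for $\alpha$ outside the Dirichlet spectrum. We obtain such expansions on every bounded Lipschitz domain and for every real $\alpha$, and we prove that the eigenvalues obey Weyl's law, with an explicit constant, in the same generality. The result is optimal in two respects: the Lipschitz modulus of continuity cannot be replaced by any weaker one, and no rate of decay holds for the relative error in Weyl's law.

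\section{Introduction}

An electromagnetic field of frequency $\omega$, in a cavity $\Omega\subset\R^3$ with constant permittivity $\varepsilon$ and permeability $\mu$, is governed by the equations
$$
\cu E={\rm i}\,\omega\mu H,\qquad \cu H=-{\rm i}\,\omega\varepsilon E .
$$
Both fields then solve $\cu\cu u-\alpha u=0$ with $\alpha=\omega^2\varepsilon\mu$, a number which may have either sign. The interior Calder\'on operator relates their tangential traces on $\Gamma=\partial\Omega$. In other words, it relates $\nu\times\cu u$ to $\nu\times u$, where $\nu$ is the unit outer normal. The Steklov problem attached to this operator does not have a discrete spectrum, see Cama\~no, Lackner and Monk \cite{CLM} and Halla \cite{Halla}. For this reason Lamberti and Stratis \cite{LS} fixed a penalty parameter $\theta>0$ and considered the boundary value problem
\begin{equation}\label{bvp}
\left\{\begin{array}{ll}
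\cu\cu u-\alpha u-\theta\gr\di u=0,&\ {\rm in}\ \Omega,\\
\nu\cdot u=0,\quad \nu\times\cu u=f,&\ {\rm on}\ \Gamma,
\end{array}\right.
\end{equation}
the Calder\'on operator $\mathcal C f=\nu\times u$, and the eigenproblem
\begin{equation}\label{evp}
\left\{\begin{array}{ll}
\cu\cu u-\alpha u-\theta\gr\di u=0,&\ {\rm in}\ \Omega,\\
\nu\cdot u=0,\quad \nu\times\cu u=\lambda u,&\ {\rm on}\ \Gamma,
\end{array}\right.
\end{equation}
all in the energy space $\XT(\Omega)=H(\cu,\Omega)\cap H_0(\di,\Omega)$.

They assume that $\Omega$ is of class $C^{1,1}$ and that $\alpha$ lies below the first Dirichlet eigenvalue or, in their appendix, strictly between two consecutive ones. They prove that the eigenvalues form a sequence $\lambda_n\to-\infty$ and that the traces of the eigenfunctions are a basis of the space $TL^2(\Gamma)$ of square-summable tangential fields. Following Auchmuty \cite{Auch}, they deduce series representations of the trace space, of the solutions and of $\mathcal C$. Their proofs depend on the Gaffney embedding $\XT(\Omega)\subset H^1(\Omega)^3$. This embedding fails for polyhedra with a re-entrant edge. There are even $C^1$ domains for which $\XT(\Omega)$ is contained in no space $H^{1/2+\epsilon}(\Omega)^3$, see Costabel \cite{Co19}.

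The spectrum of \eqref{evp} in a ball was computed in \cite{FLS}. Compactness of the trace map from $\XT(\Omega)$ to $TL^2(\Gamma)$ is proved in \cite{Halla} under a regularity assumption on the Neumann problem, which holds for Lipschitz polyhedra. For $\alpha=0$ and $\theta=1$, problem \eqref{evp} is, up to sign, the eigenproblem for the Dirichlet-to-Neumann operator on $1$-forms of Raulot and Savo \cite{RS}. On a $C^\infty$ boundary this is an elliptic pseudodifferential operator, so that its spectral asymptotics follow from the general theory. We know of no asymptotic formula for \eqref{evp} on a rough boundary.

Even for the scalar Steklov problem, Weyl's law on Lipschitz domains was open for a long time. After partial results, in particular by Agranovich \cite{Agr}, it was proved by Karpukhin, Lagac\'e and Polterovich \cite{KLP} in dimension two and by Rozenblum \cite{Roz} in all dimensions. The proof in \cite{Roz} moves the problem to a smooth domain by a bi-Lipschitz map and works in the fixed space $H^1$. Such maps do not preserve $\XT$, and we argue differently.

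Let $\Omega$ be any bounded Lipschitz domain, $\alpha$ any real number and $\theta>0$. Our results are the following.
\begin{itemize}
\item[(1)] The eigenvalues of \eqref{evp} form a sequence $\lambda_n\to-\infty$. The traces of the eigenfunctions are an orthonormal basis of the orthogonal complement, in $TL^2(\Gamma)$, of an explicit finite-dimensional space. This space is trivial unless $\alpha$ is a Dirichlet eigenvalue (Theorem~\ref{spectrum}).
\item[(2)] The solutions, the Calder\'on operator and the trace space have spectral representations (Theorem~\ref{repr}). The trace space can be larger than $TH^{1/2}(\Gamma)$, and we identify it (Theorem~\ref{tracespace}).
\item[(3)] Weyl's law holds (Theorem~\ref{weyl}). If $\sigma$ denotes the surface measure, then as $\Lambda\to+\infty$
\begin{equation}\label{weylintro}
\#\{n:\lambda_n>-\Lambda\}=c_\theta\,\sigma(\Gamma)\Lambda^2+o(\Lambda^2),\qquad
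c_\theta=\frac1{4\pi}\left(1+\frac{(1+\theta)^2}{4\theta^2}\right).
\end{equation}
\item[(4)] Discreteness can fail for every modulus of continuity of the boundary weaker than the Lipschitz one. Among Lipschitz domains, the error $o(\Lambda^2)$ cannot be improved (Theorem~\ref{optimal}).
\end{itemize}

The main result is (3). To prove it we cut $\Gamma$ into cells of size $L/\Lambda$, with $L$ large but fixed. By Lebesgue's differentiation theorem, most of the rescaled cells are close to a plane in the $W^{1,1}$ sense. The key fact is that this weak form of flatness already forces the \emph{strong} $L^2$ convergence of traces (Lemma~\ref{stab}). The same fact yields the completeness in (1).

Several tools are borrowed. The $L^2$ trace theory in $\XT$ is due to Costabel \cite{Co90} and Costabel and Dauge \cite{CD}. Trace inequalities obtained from a Rellich identity, with control of the constants, can be found in Monniaux \cite{Mon}. We localize by the IMS formula \cite{CFKS}. Our treatment of Dirichlet eigenvalues is modelled on the scalar case \cite{AEKS}. The effect of boundary oscillations on scalar Steklov eigenvalues is well known, see e.g.\ \cite{BN}, and an optimality statement similar to the second one in (4) was proved for the Dirichlet Laplacian by Frank and Larson \cite{FL}.

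Section~\ref{prelim} contains the notation and the results on traces. Section~\ref{interior} deals with the eigenproblem and the Calder\'on operator, Section~\ref{specrep} with the representations, and Section~\ref{weylsec} with Weyl's law. The examples are constructed in the appendix, Section~\ref{app}.

\section{Preliminaries and notation}\label{prelim}

The numbers $\alpha\in\R$ and $\theta>0$ are fixed, and fields are complex-valued. We write $x=(x',x_3)$, and for a Lipschitz function $\phi:\R^2\to\R$ we set $G_\phi=\{x_3>\phi(x')\}$. Except in Theorem~\ref{optimal}(i), $\Omega$ is a bounded connected open set which, near each boundary point, coincides with some $G_\phi$ in suitable Cartesian coordinates. For $G=\Omega$ or $G=G_\phi$ we use the following notation.
\begin{itemize}
\item $\|\cdot\|$ is the norm of $L^2(G)$, while $\|\cdot\|_\partial$ and $(\cdot,\cdot)_\partial$ are the norm and scalar product of $L^2(\partial G)^3$.
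\item $\widetilde u$ is the extension of $u$ by zero to $\R^3$. Recall that a field $u\in L^2(G)^3$ belongs to $H_0(\di,G)$ if and only if $\di\widetilde u\in L^2(\R^3)$.
\item $q(u,v)=\int_G(\cu u\cdot\cu\bar v+\theta\di u\di\bar v)\,dx$ and $a(u,v)=q(u,v)-\alpha\int_Gu\cdot\bar v\,dx$. We abbreviate $q(u)=q(u,u)$ and $a(u)=a(u,u)$.
\item $\XT(G)=H(\cu,G)\cap H_0(\di,G)$, with $\|u\|_X^2=q(u)+\|u\|^2$. Also, $X_0=H^1_0(\Omega)^3$.
\item For $E\subset\R^3$, $\XT(G;E)$ is the space of those $u\in\XT(G)$ for which the support of $\widetilde u$ is a compact subset of $E$.
\item $TL^2(\Gamma)$ and $TH^{1/2}(\Gamma)$ consist of the tangential fields in $L^2(\Gamma)^3$ and $H^{1/2}(\Gamma)^3$.
\end{itemize}

The index $\ind(t,V)$ of a Hermitian form $t$ on a vector space $V$ is the supremum of the dimensions of the subspaces on which $t$ is negative definite. It is subadditive in $t$ and additive over $t$-orthogonal direct sums. It drops by at most $d$ on a subspace of codimension $d$. If $t(u)\ge t'(Tu)$ for a linear map $T:V\to V'$, then $\ind(t,V)\le\ind(t',V')$.

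\begin{thm}[\cite{Co90,CD}]\label{CDthm}
For every $u\in\XT(\Omega)$ there exist $f\in TL^2(\Gamma)$ and $v_k\in C^\infty(\overline\Omega)^3$ such that $v_k\to u$, $\cu v_k\to\cu u$, $\di v_k\to\di u$ in $L^2(\Omega)$, and $v_k|_\Gamma\to f$ in $L^2(\Gamma)^3$.
\end{thm}

This combines two results on the space of fields in $H(\cu,\Omega)\cap H(\di,\Omega)$ with normal trace in $L^2(\Gamma)$: smooth fields are dense in it \cite{CD}, and the tangential trace is bounded from it to $L^2(\Gamma)^3$ \cite{Co90}. The statement is local, so it also applies to compactly supported fields in $\XT(G_\phi)$. We write $f=\pt u$. Green's formula gives, in the sense of distributions in $\R^3$,
\begin{equation}\label{jump}
\cu\widetilde u=\widetilde{\cu u}-(\nu\times\pt u)\,\sigma ,
\end{equation}
and this identity determines $\pt u$. If $\chi$ is a bounded Lipschitz function, then $\chi u\in\XT$ and $\pt(\chi u)=\chi\pt u$.

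\begin{lem}\label{rellich}
Let $\phi$ be $M$-Lipschitz, let $u\in\XT(G_\phi)$ have compact support, and put $f(x')=\pt u(x',\phi(x'))$. Then
\begin{equation}\label{rel}
\int_{\R^2}|f|^2dx'=2\,{\rm Re}\int_{G_\phi}\bigl(\bar u_3\di u-(\bar u\times\cu u)_3\bigr)\,dx .
\end{equation}
Moreover, with $C$ depending only on $M$ and $\theta$,
\begin{equation}\label{tr}
\|\pt u\|_\partial^2\le C\|u\|\,q(u)^{1/2},\qquad \|\widetilde u\|_{H^{1/4}(\R^3)}\le C\|u\|_X .
\end{equation}
\end{lem}

\pf For a smooth real field $v$ we have
$$
\di\bigl(\tfrac12|v|^2e_3-v_3v\bigr)=(v\times\cu v)_3-v_3\di v .
$$
We integrate this over $G_\phi$, use $\nu_3\,d\sigma=-dx'$, and pass to the limit by Theorem~\ref{CDthm}. Applied to the real and imaginary parts of $u$, this gives \eqref{rel}, and hence the first inequality in \eqref{tr}.

The embedding $H^{3/4}(\R)\subset L^\infty(\R)$ on vertical lines gives $\|v\|_\partial\le C\|v\|_{H^{3/4}(\R^3)}$ for test fields $v$. By \eqref{jump}, the norm of $\cu\widetilde u$ in $H^{-3/4}(\R^3)$ is then at most $C\|u\|_X$. Since $\widetilde u$ and $\di\widetilde u$ are in $L^2$, the second inequality follows by the Fourier transform. \eop

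\begin{corol}\label{compact}
The embedding $\XT(\Omega)\subset L^2(\Omega)^3$ and the map $\pt:\XT(\Omega)\to TL^2(\Gamma)$ are compact. The kernel of $\pt$ is $X_0$.
\end{corol}

\pf By \eqref{tr} and a partition of unity, $\|\widetilde u\|_{H^{1/4}}\le C\|u\|_X$ and $\|\pt u\|_\partial^2\le C\|u\|\,\|u\|_X$. This proves both compactness statements. If $\pt u=0$, then $\cu\widetilde u$ and $\di\widetilde u$ are in $L^2(\R^3)$. Thus $\widetilde u\in H^1(\R^3)^3$, that is, $u\in X_0$. The converse is clear. \eop

For $M>0$, let $\mathcal L_M$ be the set of $M$-Lipschitz functions on $\R^2$ which vanish at the origin. We put
$$
S=(-\tfrac12,\tfrac12)^2,\qquad Z=S\times(-M-2,M+2),\qquad \Pi_p=\{x_3>p\cdot x'\}\quad(p\in\R^2).
$$
In the next lemma, $f_k$ and $f$ are the traces of $u_k$ and $u$, regarded as functions of $x'\in S$.

\begin{lem}\label{stab}
Let $\phi_k\in\mathcal L_M$ satisfy $\nabla\phi_k\to p$ in $L^1(S)$ for a constant vector $p$, and let $G_k=G_{\phi_k}$.
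\begin{itemize}
\item[(i)] Let $u_k\in\XT(G_k;\overline Z)$ with $\sup\|u_k\|_X<\infty$. Then there is $u\in\XT(\Pi_p;\overline Z)$ such that, along a subsequence, $\widetilde u_k\to\widetilde u$ in $L^2$, the zero extensions of $\cu u_k$ and $\di u_k$ converge weakly in $L^2$ to those of $\cu u$ and $\di u$, and
$$
f_k\to f\ \text{ in }L^2(S)^3,\qquad \|\pt u_k\|_\partial\to\|\pt u\|_\partial .
$$
\item[(ii)] For every $u\in\XT(\Pi_p;Z)$ there are $u_k\in\XT(G_k;Z)$ for which all these convergences hold strongly, along the whole sequence.
\end{itemize}
\end{lem}

\pf By equicontinuity, $\epsilon_k:=\sup_S|\phi_k(x')-p\cdot x'|\to0$.

(i) By \eqref{tr} we may assume that $\widetilde u_k\to U$ strongly in $L^2$, and that $\widetilde{\cu u_k}\rightharpoonup W$, $\di\widetilde u_k\rightharpoonup\di U$ and $f_k\rightharpoonup g$ weakly in $L^2$. The fields $U$ and $W$ vanish outside $\overline Z\cap\overline\Pi_p$. On $\partial G_k$ we have $\nu\,d\sigma=(\nabla\phi_k,-1)\,dx'$, and $\nabla\phi_k\to p$ in $L^2(S)$. Hence $g\cdot(p,-1)=0$, and we can pass to the limit in \eqref{jump}. It follows that $u=U|_{\Pi_p}$ belongs to $\XT(\Pi_p;\overline Z)$, with $\cu u=W$ and $f=g$.

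The right-hand side of \eqref{rel} for $u_k$ pairs a strongly convergent sequence with weakly convergent ones. So it converges to the same expression for $u$. Thus $\|f_k\|_{L^2(S)}\to\|f\|_{L^2(S)}$, and $f_k\to f$ strongly. The boundary norms converge as well, because the area elements are bounded and converge in measure.

(ii) Let $v_k$ and $w_k$ be the restrictions to $G_k$ of $\widetilde u(\cdot+\epsilon_ke_3)$ and $\widetilde u(\cdot-\epsilon_ke_3)$. Over $S$ we have $G_k+\epsilon_ke_3\subset\Pi_p$ and $\Pi_p+\epsilon_ke_3\subset G_k$. Therefore $v_k\in H(\cu,G_k)$ and $w_k\in H_0(\di,G_k)$. After extension by zero, $v_k,w_k\to u$, $\cu v_k\to\cu u$ and $\di w_k\to\di u$ in $L^2(\R^3)$. Let $\psi_k\in H^1(G_k)$ solve
$$
\int_{G_k}(\nabla\psi_k\cdot\nabla\bar\chi+\psi_k\bar\chi)\,dx=\int_{G_k}(v_k-w_k)\cdot\nabla\bar\chi\,dx\qquad\text{for all }\chi\in H^1(G_k).
$$
Then $\|\psi_k\|_{H^1(G_k)}\le\|v_k-w_k\|\to0$. The field $z_k=v_k-\nabla\psi_k$ satisfies $\cu z_k=\cu v_k$ and $\di\widetilde z_k=\di\widetilde w_k-\widetilde\psi_k$, so that $z_k\in\XT(G_k)$. We take $u_k=\zeta z_k$, where $\zeta\in C_c^\infty(Z)$ equals $1$ near the support of $\widetilde u$. The convergence of the traces follows by applying (i) to arbitrary subsequences. \eop

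\begin{lem}\label{dense}
The space $\pt\XT(\Omega)$ is dense in $TL^2(\Gamma)$.
\end{lem}

\pf Let $g\in TL^2(\Gamma)$ be orthogonal to all traces. We work in a chart where $\Omega$ coincides with $G_\phi$, and we regard $g$ as a function of $x'$. Almost every point is an $L^2$-Lebesgue point of both $g$ and $\nabla\phi$ at which $g\cdot(\nabla\phi,-1)=0$. Move such a point of $\Gamma$ to the origin, and put $e=g(0)$, $p=\nabla\phi(0)$ and $\phi_k(x')=k\phi(x'/k)$.

Choose $0\le\psi\in C_c^\infty(Z)$ with $\psi(0)>0$. Then $\psi e\in\XT(\Pi_p;Z)$, and we let $u_k$ be given by Lemma~\ref{stab}(ii). For large $k$ the field $u_k(k\,\cdot)$ belongs to $\XT(\Omega)$. Hence
$$
0=\int_Sg(x'/k)\cdot\bar f_k\,\sqrt{1+|\nabla\phi_k|^2}\,dx'\ \longrightarrow\ |e|^2\sqrt{1+|p|^2}\int_S\psi(x',p\cdot x')\,dx' ,
$$
and so $e=0$. \eop

\section{Interior problems}\label{interior}

As in \cite{LS}, a solution of \eqref{bvp} is a field $u\in\XT(\Omega)$ such that
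\begin{equation}\label{weak}
a(u,v)=-(f,\pt v)_\partial\qquad\text{for all }v\in\XT(\Omega).
\end{equation}
By Lemma~\ref{dense}, $u$ determines $f\in TL^2(\Gamma)$, and we write $f=\nu\times\cu u$. Problem \eqref{evp} is \eqref{weak} with $f=\lambda\pt u$.

On $X_0$ we have $q(u)\ge\min\{1,\theta\}\|\nabla u\|^2$. Let $0<A_1\le A_2\le\dots$ be the eigenvalues of $q$ on $X_0$ relative to $L^2(\Omega)^3$, that is, the Dirichlet eigenvalues. We set
\begin{align*}
\D&=\{w\in X_0:\ a(w,v)=0\text{ for all }v\in X_0\},\\
\Hh&=\{u\in\XT(\Omega):\ a(u,v)=0\text{ for all }v\in X_0,\ \ u\perp\D\text{ in }L^2(\Omega)^3\}.
\end{align*}
The space $\D$ has finite dimension, and it is trivial unless $\alpha$ is one of the $A_k$.

We use the following case of a theorem of Ne\v cas, see \cite[Theorem~4.24]{McL}. Let $t$ be the Hermitian Dirichlet form of a strongly elliptic second order system with constant coefficients. Suppose that $w\in X_0$ and $F\in L^2(\Omega)^3$ satisfy $t(w,v)=\int_\Omega F\cdot\bar v\,dx$ for all $v\in X_0$. Then there is $m\in L^2(\Gamma)^3$ such that $t(w,v)-\int_\Omega F\cdot\bar v\,dx=(m,v)_\partial$ for all $v\in H^1(\Omega)^3$.

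We apply this with $t=q$, $w\in\D$ and $F=\alpha w$. By Theorem~\ref{CDthm} the last identity extends to $v\in\XT(\Omega)$. Thus every $w\in\D$ solves \eqref{weak}, with $f$ equal to the tangential part of $-m$, and we can define
$$
\DG=\{\nu\times\cu w:\ w\in\D\}\subset TL^2(\Gamma),\qquad \D_0=\{w\in\D:\ \nu\times\cu w=0\}.
$$

\begin{lem}\label{split}
The following statements hold.
\begin{itemize}
\item[(i)] $\Hh\oplus X_0=\{u\in\XT(\Omega):\ \pt u\perp\DG\}$.
\item[(ii)] Every antilinear functional on $\XT(\Omega)$ which vanishes on $\Hh\oplus X_0$ is of the form $-a(w,\cdot)$ with $w\in\D$.
\item[(iii)] There is $\eta\ge0$ such that $a(u)+\eta\|\pt u\|_\partial^2$ is coercive on $\Hh$.
\end{itemize}
\end{lem}

\pf We have $\Hh\cap X_0=\{0\}$, since an element of the intersection lies in $\D$ and is orthogonal to $\D$. Let $u\in\XT(\Omega)$. By the Fredholm alternative, there is $u_0\in X_0$ with $a(u-u_0,\cdot)=0$ on $X_0$ if and only if $a(w,u)=0$ for all $w\in\D$. The latter condition means that $\pt u\perp\DG$. Adding an element of $\D$ to $u_0$, we can arrange that $u-u_0\in\Hh$. This proves (i). It also shows that $\Hh\oplus X_0$ is the common kernel of the finite-dimensional space of functionals $a(w,\cdot)$, $w\in\D$, which gives (ii).

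If (iii) fails, there are $u_k\in\Hh$ with $\|u_k\|_X=1$ and $a(u_k)+k\|\pt u_k\|_\partial^2\le1/k$. Then $\pt u_k\to0$, so every weak limit point of $(u_k)$ lies in $\Hh\cap X_0=\{0\}$. By Corollary~\ref{compact}, $\|u_k\|\to0$. Hence $q(u_k)\le 1/k+\alpha\|u_k\|^2\to0$, which contradicts $\|u_k\|_X=1$. \eop

\subsection{The eigenvalue problem}

The elements of $\D_0$ solve \eqref{evp} for every $\lambda$. We therefore call $\lambda\in\mathbb C$ an eigenvalue if \eqref{evp} has a solution with non-zero trace. Its multiplicity is the dimension of the space of traces of the solutions. When $\alpha$ is not a Dirichlet eigenvalue, these are the usual notions.

\begin{thm}\label{spectrum}
Let $\Omega$ be a bounded Lipschitz domain, $\alpha\in\R$ and $\theta>0$. The eigenvalues of \eqref{evp}, repeated according to multiplicity, form a real sequence $\lambda_1\ge\lambda_2\ge\dots\to-\infty$, and
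\begin{equation}\label{minmax}
-\lambda_n=\min_{\substack{V\subset\Hh\\ \dim V=n}}\ \max_{u\in V\setminus\{0\}}\frac{a(u)}{\|\pt u\|_\partial^2}.
\end{equation}
There are eigenfunctions $\uo+w_n$, with $\uo\in\Hh$ and $w_n\in\D$, whose traces $\ug=\pt\uo$ form an orthonormal basis of $TL^2(\Gamma)\ominus\DG$. The fields $(\eta-\lambda_n)^{-1/2}\uo$ form an orthonormal basis of $\Hh$ for the scalar product $a(\cdot,\cdot)+\eta(\pt\cdot,\pt\cdot)_\partial$.

Finally, $N(\Lambda)=\#\{n:\lambda_n>-\Lambda\}$ satisfies
\begin{equation}\label{count}
0\le\ind\bigl(a-\Lambda\|\pt\cdot\|_\partial^2,\ \XT(\Omega)\bigr)-N(\Lambda)\le\#\{k:A_k\le\alpha\}.
\end{equation}
\end{thm}

\pf We give $\Hh$ the stated scalar product. The map $\pt:\Hh\to TL^2(\Gamma)\ominus\DG$ is compact and injective. By Lemma~\ref{split}(i), its range is $\pt\XT(\Omega)\cap(\DG)^\perp$. This range is dense by Lemma~\ref{dense}, because a dense subspace meets a closed subspace of finite codimension in a dense subspace of the latter.

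We write the eigenvalues of the compact positive operator $\pt^*\pt$ as $(\eta-\lambda_n)^{-1}$. The spectral theorem gives the two bases, formula \eqref{minmax}, and
\begin{equation}\label{eigH}
a(\uo,v)+\lambda_n(\ug,\pt v)_\partial=0\qquad\text{for all }v\in\Hh .
\end{equation}
This identity also holds for $v\in X_0$. By Lemma~\ref{split}(ii), there is $w_n\in\D$ such that $\uo+w_n$ solves \eqref{evp} with $\lambda=\lambda_n$.

Conversely, any solution of \eqref{evp} can be written as $u+w$ with $u\in\Hh$ and $w\in\D$. Since $a(w,\cdot)$ vanishes on $\Hh$, the pair $(\lambda,u)$ satisfies \eqref{eigH}. So there are no other eigenvalues, and the multiplicities agree.

The spaces $\Hh$ and $X_0$ are orthogonal for the form in \eqref{count}. Its indices on them are $N(\Lambda)$ and $\#\{k:A_k<\alpha\}$, and their sum has codimension at most $\dim\D$. This proves \eqref{count}. \eop

\begin{rem}{\rm
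Both $\D_0$ and $\DG$ can be non-trivial. Let $\Omega$ be the unit ball, let $j_0,j_1$ be the spherical Bessel functions, and let $k>0$ be a zero of $j_1$. For $\alpha=\theta k^2$, the field $\gr j_0(k|x|)$ belongs to $\D_0$. For $\alpha=k^2$, the field $w=j_1(k|x|)\,x\times e_3/|x|$ belongs to $\D$, and $\nu\times\cu w=-kj_1'(k)\,x\times e_3\ne0$. In the second case the traces of the eigenfunctions are not complete in $TL^2(\Gamma)$.}
\end{rem}

\subsection{Interior Calder\'on operator}

We give $\pt\XT(\Omega)$ the quotient norm. If $F$ is a continuous antilinear functional on this space, problem \eqref{bvp} with datum $F$ reads
\begin{equation}\label{weakF}
a(u,v)=-\langle F,\pt v\rangle\qquad\text{for all }v\in\XT(\Omega).
\end{equation}
This includes \eqref{weak}. Suppose that $0$ is not an eigenvalue. Then any two solutions of \eqref{weakF} have the same trace, and Theorem~\ref{repr} below shows that a solution exists. Hence the Calder\'on operator $\mathcal CF=\nu\times\pt u$ is well defined, even if $\alpha$ is a Dirichlet eigenvalue.

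\section{Spectral representations}\label{specrep}

Following \cite{Auch,LS}, we set
$$
T\Hh^{1/2}(\Gamma)=\Bigl\{\sum_nc_n\ug:\ \sum_n(\eta-\lambda_n)|c_n|^2<\infty\Bigr\}.
$$
By Theorem~\ref{weyl} below, the condition on the coefficients is equivalent to $\sum_n\sqrt n\,|c_n|^2<\infty$.

\begin{thm}\label{repr}
Let $\Omega$ be a bounded Lipschitz domain, $\alpha\in\R$ and $\theta>0$.
\begin{itemize}
\item[(i)] We have $T\Hh^{1/2}(\Gamma)=\pt\XT(\Omega)\cap(\DG)^\perp$. In particular, this is the whole trace space if $\alpha$ is not a Dirichlet eigenvalue.
\item[(ii)] The equation $\cu\cu u-\alpha u-\theta\gr\di u=0$ has a solution $u\in\XT(\Omega)$ with $\pt u=f$ if and only if $f=\sum c_n\ug\in T\Hh^{1/2}(\Gamma)$. The solutions are the fields $\sum c_n\uo+w$ with $w\in\D$.
\item[(iii)] Let $F$ be as in \eqref{weakF}, and let $c_n=\langle F,\ug\rangle$. Problem \eqref{weakF} is solvable if and only if $c_n=0$ whenever $\lambda_n=0$. In that case it has a solution of the form
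$$
u=\sum_{\lambda_n\ne0}\frac{c_n}{\lambda_n}\,\uo+w,\qquad w\in\D .
$$
If $0$ is not an eigenvalue, then $\displaystyle\mathcal CF=\nu\times\sum_n\frac{c_n}{\lambda_n}\,\ug\in\nu\times T\Hh^{1/2}(\Gamma)$.
\end{itemize}
The series in $\uo$ converge in $\XT(\Omega)$.
\end{thm}

\pf By Theorem~\ref{spectrum}, $\Hh$ consists of the series $\sum c_n\uo$ with $\sum(\eta-\lambda_n)|c_n|^2<\infty$. Thus $\pt\Hh=T\Hh^{1/2}(\Gamma)$, and (i) follows from Lemma~\ref{split}(i). The solutions of the equation in $\XT(\Omega)$ form the space $\Hh\oplus\D$, which gives (ii).

The condition in (iii) is necessary, as one sees by taking $v=\uo+w_n$ in \eqref{weakF}. Assume that it holds. Since $F\circ\pt$ is bounded on $\Hh$, we have $\sum|c_n|^2/(\eta-\lambda_n)<\infty$. So the series $u'=\sum_{\lambda_n\ne0}(c_n/\lambda_n)\uo$ converges in $\Hh$. By \eqref{eigH}, $a(u',\uo)=-c_n$ for all $n$. The functional $a(u',\cdot)+\langle F,\pt\cdot\rangle$ therefore vanishes on $\Hh\oplus X_0$, and Lemma~\ref{split}(ii) provides $w$. \eop

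The boundary condition $\nu\times u=f$, with $f$ tangential, is covered by (ii) applied to $f\times\nu$.

We now describe the trace space without reference to the eigenfunctions. Let $\Phi(x)=1/(4\pi|x|)$ and let $B$ be a ball containing $\overline\Omega$. For $f\in TL^2(\Gamma)$, let $\Psi_f=\Phi*((\nu\times f)\sigma)\in H^1(B)^3$ be the vector potential of the surface current $\nu\times f$.

\begin{thm}\label{tracespace}
A field $f\in TL^2(\Gamma)$ belongs to $\pt\XT(\Omega)$ if and only if
$$
\di\Psi_f\in H^1(B)\qquad\text{and}\qquad\cu\Psi_f\in H^1(B\setminus\overline\Omega)^3 .
$$
Moreover $TH^{1/2}(\Gamma)\subset\pt\XT(\Omega)$, with equality if and only if $\XT(\Omega)\subset H^1(\Omega)^3$.
\end{thm}

\pf Let $f=\pt u$. By \eqref{jump}, $\Psi_f=\Phi*\widetilde{\cu u}-\cu(\Phi*\widetilde u)$. Hence
$$
\di\Psi_f=\di(\Phi*\widetilde{\cu u}),\qquad
\cu\Psi_f=\cu(\Phi*\widetilde{\cu u})-\gr(\Phi*\di\widetilde u)-\widetilde u .
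$$
Convolution with $\Phi$ maps compactly supported $L^2$ functions into $H^2(B)$, so both conditions hold.

Conversely, extend $\cu\Psi_f$ from $B\setminus\overline\Omega$ to a field $V\in H^1(B)^3$. Then $U=V-\cu\Psi_f$ is in $L^2(B)^3$ and vanishes outside $\overline\Omega$. It satisfies
$$
\di U=\di V,\qquad\cu U=\cu V-\gr\di\Psi_f-(\nu\times f)\sigma .
$$
So $U|_\Omega\in\XT(\Omega)$, and its trace is $f$ by \eqref{jump}.

Finally, $TH^{1/2}(\Gamma)=\pt\bigl(\XT(\Omega)\cap H^1(\Omega)^3\bigr)$, and the kernel of $\pt$ is contained in $H^1(\Omega)^3$. This proves the last assertion. \eop

\section{Weyl's law}\label{weylsec}

\begin{thm}\label{weyl}
Let $\Omega$ be a bounded Lipschitz domain, $\alpha\in\R$ and $\theta>0$, and let $c_\theta$ be as in \eqref{weylintro}. Then
$$
\lim_{\Lambda\to+\infty}\frac{N(\Lambda)}{\Lambda^2}=c_\theta\,\sigma(\Gamma),\qquad\text{or equivalently}\qquad
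\lambda_n\sim-\sqrt{\frac{n}{c_\theta\,\sigma(\Gamma)}}\quad\text{as }n\to\infty .
$$
\end{thm}

We shall work with the local counting functions
$$
\nn(G,E;L,b)=\ind\bigl(q-b\|\cdot\|^2-L\|\pt\cdot\|_\partial^2,\ \XT(G;E)\bigr).
$$
They are non-decreasing in $E$, $L$ and $b$, and invariant under rigid motions. They also obey the scaling rule
\begin{equation}\label{scale}
\nn(hG,hE;L/h,b/h^2)=\nn(G,E;L,b),\qquad h>0 .
\end{equation}
By \eqref{count}, $N(\Lambda)=\nn(\Omega,\R^3;\Lambda,\alpha)+O(1)$.

\subsection{The problem in one cell}

\begin{lem}\label{rough}
For every compact set $K$ and all $L,b\ge0$, we have $\sup_{\phi\in\mathcal L_M}\nn(G_\phi,K;L,b)<\infty$.
\end{lem}

\pf Suppose that $\|u\|=1$ and $q(u)\le b+L\|\pt u\|_\partial^2$. The first inequality in \eqref{tr} bounds $q(u)$ independently of $\phi$. By the second, $\widetilde u$ lies in a compact subset of $L^2(\R^3)^3$ which is independent of $\phi$. Orthonormal families in a compact set have bounded cardinality. \eop

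\begin{lem}\label{flat}
Let $M,\delta>0$ and $b\ge0$. There is $L_0$ such that, for $L\ge L_0$, $|p|\le M$ and $J=\sqrt{1+|p|^2}$,
$$
(1-\delta)c_\theta JL^2\le\nn(\Pi_p,Z;L,-b)\le\nn(\Pi_p,\overline Z;L,b)\le(1+\delta)c_\theta JL^2 .
$$
\end{lem}

\pf {\it Plane waves.} Let $t$ be the distance from $\partial\Pi_p$ and let $e$ be the inner unit normal. Let $\xi\ne0$ be parallel to $\partial\Pi_p$, and put $k=|\xi|$ and $e_\xi=\xi/k$. Consider
$$
u={\rm e}^{{\rm i}\xi\cdot x}\bigl(U_1(t)\,e_\xi+U_2(t)\,e\times e_\xi-{\rm i}\,U_3(t)\,e\bigr),\qquad U_j\in H^1(0,\infty),\quad U_3(0)=0 .
$$
With $P=U_1'-kU_3$ and $Q=U_3'-kU_1$, the energy $q$ per unit boundary area is
$$
\mathcal E=\int_0^\infty\bigl(|U_2'|^2+k^2|U_2|^2+|P|^2+\theta|Q|^2\bigr)\,dt .
$$
Since $({\rm e}^{-kt}(U_1+U_3))'={\rm e}^{-kt}(P+Q)$, the Cauchy--Schwarz inequality gives
$$
|U_1(0)|^2\le\frac{1+\theta^{-1}}{2k}\int_0^\infty(|P|^2+\theta|Q|^2)\,dt .
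$$
Consequently
\begin{equation}\label{mode}
\mathcal E\ge\kappa k\,|U_1(0)|^2+k\,|U_2(0)|^2,\qquad\kappa=\frac{2\theta}{1+\theta}.
\end{equation}
Put $\beta=(\theta-1)/(\theta+1)$. Direct substitution shows that equality holds for the two modes
\begin{equation}\label{extremal}
(U_1,U_2,U_3)=(1-\beta kt,\ 0,\ \beta kt)\,{\rm e}^{-kt},\qquad (U_1,U_2,U_3)=(0,1,0)\,{\rm e}^{-kt}.
\end{equation}
They are orthogonal for the energy, volume and boundary forms, and they satisfy $\int_0^\infty\sum_j|U_j|^2dt\le 3/(2k)$.

For $s\in[\frac12,1]$, consider the lattice $\{s(z,p\cdot z):z\in\Z^2\}\subset\partial\Pi_p$. Its cell has area $s^2J$. Let $\xi$ range over the dual lattice. Since $c_\theta=(1+\kappa^{-2})/(4\pi)$, we have, uniformly in $p$ and $s$,
\begin{equation}\label{lattice}
\#\{\xi:\kappa|\xi|<r\}+\#\{\xi:|\xi|<r\}=s^2Jc_\theta r^2+O(1+r).
\end{equation}
Moreover, the non-zero $\xi$ are uniformly bounded away from zero.

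{\it Upper bound.} Every $u\in\XT(\Pi_p;\overline Z)$ belongs to $H^1$, as one sees by reflecting its tangential components evenly and its normal component oddly. Take $s=1$. The lattice translates of $u$ do not overlap, so their sum is a periodic field whose energy and boundary norm per period are those of $u$. We expand this field in a Fourier series. Suppose that $U_1(0)=0$ for $\kappa|\xi|<r$ and that $U_2(0)=0$ for $|\xi|<r$; for $\xi=0$ this means that both tangential components vanish. Then \eqref{mode} gives $q(u)\ge r\|\pt u\|_\partial^2$. Hence $\nn(\Pi_p,\overline Z;r,0)\le Jc_\theta r^2+O(1+r)$.

For $0<\epsilon<\frac12$, subadditivity of the index gives
$$
\nn(\Pi_p,\overline Z;L,b)\le\nn\bigl(\Pi_p,\overline Z;L/(1-\epsilon),0\bigr)+\nn(\Pi_p,\overline Z;0,b/\epsilon).
$$
By Lemma~\ref{rough}, the last term is bounded independently of $p$ and $L$. We choose $\epsilon$ small and then $L_0$ large.

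{\it Lower bound.} Take $s=1-\epsilon$. Choose a real $\chi\in C_c^\infty(S)$ with $\sum_{z\in\Z^2}\chi(x'-sz)^2=1$, and $\rho\in C_c^\infty(-1,1)$ with $0\le\rho\le1=\rho(0)$. Put $\zeta(x)=\chi(x')\rho(x_3-p\cdot x')$. Let $V_r$ be the span of the periodic modes \eqref{extremal} with $\xi\ne0$, those of the first kind with $\kappa|\xi|<r$ and those of the second kind with $|\xi|<r$.

Let $u\in V_r$. Then $\zeta u\in\XT(\Pi_p;Z)$, and $\|\pt(\zeta u)\|_\partial^2$ equals the squared boundary norm of $u$ per period. Per period, the energy of $u$ is at most $r$ times this number, and its squared $L^2$ norm is at most a constant times this number. By the product rule and Young's inequality,
$$
q(\zeta u)+b\|\zeta u\|^2\le\bigl((1+\epsilon)r+C\bigr)\|\pt(\zeta u)\|_\partial^2 ,
$$
where $C$ does not depend on $r$ or $p$. Also, $\pt(\zeta u)\ne0$ unless $u=0$. For $r=L/(1+2\epsilon)$ and $L$ large, it follows that $\nn(\Pi_p,Z;L,-b)\ge\dim V_r$. We conclude by \eqref{lattice}, choosing $\epsilon$ small. \eop

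For $\phi\in\mathcal L_M$ we set
$$
p_\phi=\int_S\nabla\phi\,dx',\qquad\osc\phi=\int_S|\nabla\phi-p_\phi|\,dx',\qquad J(\phi)=\int_S\sqrt{1+|\nabla\phi|^2}\,dx' .
$$

\begin{prop}\label{cell}
Let $M>0$, $0<\delta<1$ and $b\ge0$. For every sufficiently large $L$ there is $\tau>0$ such that every $\phi\in\mathcal L_M$ with $\osc\phi<\tau$ satisfies
$$
(1-\delta)c_\theta J(\phi)L^2\le\nn(G_\phi,Z;L,-b)\le\nn(G_\phi,\overline Z;L,b)\le(1+\delta)c_\theta J(\phi)L^2 .
$$
\end{prop}

\pf Let $L\ge L_0$, where $L_0$ is given by Lemma~\ref{flat} for $\delta/2$ and $b+1$. If no $\tau$ works, one of the two outer inequalities fails along a sequence $\phi_k$ with $\osc\phi_k\to0$. We may assume that $p_{\phi_k}\to p$. Then $\nabla\phi_k\to p$ in $L^1(S)$ and $J(\phi_k)\to\sqrt{1+|p|^2}$. In view of Lemma~\ref{flat}, we reach a contradiction once we show that
\begin{align*}
\liminf_k\nn(G_{\phi_k},Z;L,-b)&\ge\nn(\Pi_p,Z;L,-b),\\
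\limsup_k\nn(G_{\phi_k},\overline Z;L,b)&\le\nn(\Pi_p,\overline Z;L,b+1).
\end{align*}

For the first inequality, apply Lemma~\ref{stab}(ii) to a basis of a subspace on which the limit form is negative definite. The matrices of the forms converge, so they are negative definite for large $k$.

For the second, suppose that infinitely many of the spaces $\XT(G_{\phi_k};\overline Z)$ contain an $m$-dimensional subspace on which $q(u)\le b\|u\|^2+L\|\pt u\|_\partial^2$. Choose $L^2$-orthonormal bases of these subspaces. They are bounded in the norm $\|\cdot\|_X$ by \eqref{tr}. By Lemma~\ref{stab}(i), a subsequence converges to $m$ orthonormal fields in $\XT(\Pi_p;\overline Z)$. The volume and boundary norms converge and $q$ is weakly lower semicontinuous, so the same inequality holds on the span of these fields. Thus $\nn(\Pi_p,\overline Z;L,b+1)\ge m$. \eop

\subsection{Covering the boundary}

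Cover $\Gamma$ by finitely many open balls $B_i$ such that $\Omega\cap B_i=G_{\phi_i}\cap B_i$ in Cartesian coordinates attached to $B_i$, where each $\phi_i$ is $M$-Lipschitz. After shrinking the balls slightly, we may assume that the compact set $E=\bigcup_i\partial B_i$ satisfies $\sigma(\Gamma\cap E)=0$. The open sets $O_i=B_i\setminus\bigcup_{l<i}\overline B_l$ are disjoint, cover $\Gamma\setminus E$, and have their boundaries in $E$.

Let $h>0$ and $s\in[\frac12,1]$. In the $i$-th system of coordinates, and for $z\in\Z^2$, put
$$
y=(shz,\phi_i(shz)),\qquad Z_y=y+hZ,\qquad\phi_y(x')=\frac{\phi_i(shz+hx')-\phi_i(shz)}h .
$$
Then $\phi_y\in\mathcal L_M$. Let $\Gamma_y\subset\overline Z_y$ be the graph of $\phi_i$ over the square $shz+sh\overline S$. We call $y$ \emph{admissible} if $\overline Z_y\subset O_i$. Given $\tau>0$, an admissible $y$ is \emph{good} if $\osc\phi_y<\tau$, and \emph{bad} otherwise. The sets $\Gamma_y$ with $y$ admissible overlap only in sets of zero area. We need two more facts.
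\begin{itemize}
\item[(a)] Every $x\in\Gamma$ with $\dist(x,E)>h\,{\rm diam}\,Z$ lies in $\Gamma_y$ for some admissible $y$. The remaining part of $\Gamma$ has area $o(1)$ as $h\to0$.
\item[(b)] For fixed $s$ and $\tau$, the number of bad points is $o(h^{-2})$ as $h\to0$.
\end{itemize}
Statement (a) follows from the construction. For (b), note that $h^2\sum_y\osc\phi_y$ is the sum of the $L^1$ deviations of the gradients $\nabla\phi_i$ from their means on squares of side $h$. These squares lie in a bounded set and have bounded overlap. Approximating $\nabla\phi_i$ in $L^1$ by continuous functions, we see that the sum tends to zero.

The lower bound holds in a local form, which we shall use again in the appendix.

\begin{prop}\label{lower}
For every open set $O\subset\R^3$,
$$
\liminf_{\Lambda\to+\infty}\Lambda^{-2}\,\nn(\Omega,O;\Lambda,\alpha)\ge c_\theta\,\sigma(\Gamma\cap O).
$$
\end{prop}

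\pf Fix $\delta\in(0,1)$, and let $L$ and $\tau$ be as in Proposition~\ref{cell} with $b=1$. Take $s=1$ and $h=L/\Lambda$, with $\Lambda$ so large that $\alpha h^2\ge-1$. The boxes $Z_y$ are disjoint and $h^2J(\phi_y)=\sigma(\Gamma_y)$. Summing over the good $y$ with $Z_y\subset O$, and using \eqref{scale}, we get
$$
\nn(\Omega,O;\Lambda,\alpha)\ge\sum_y\nn(G_{\phi_y},Z;L,-1)\ge(1-\delta)c_\theta\Lambda^2\sum_y\sigma(\Gamma_y).
$$
By (a) and (b), the last sum tends to $\sigma(\Gamma\cap O)$. \eop

\noindent{\bf Proof of Theorem~\ref{weyl}.} By Proposition~\ref{lower} with $O=\R^3$, only the upper bound remains to be proved. Fix $\delta\in(0,\frac12)$ and take $s=1-\delta$. For the moment $\tau>0$ is arbitrary and $h\le1$ is small.

{\it Step 1: a partition of unity.} Let $\{x_l\}$ be a maximal $h$-separated subset of the part of $\Gamma$ which is not covered by the good $\Gamma_y$. The number of points $x_l$ is $o(h^{-2})$. Indeed, each bad $\Gamma_y$ contains a bounded number of them, and (b) applies. By (a), the others are within distance $Ch$ of $E$. The corresponding sets $\Gamma\cap B(x_l,h/2)$ are disjoint, each has area at least $ch^2$, and their union has area $o(1)$.

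List the good $\Gamma_y$ and the sets $\Gamma\cap\overline B(x_l,h)$ as $\Gamma_1,\Gamma_2,\dots$; they cover $\Gamma$. With $r=\delta h/4$ and $d(x)=\dist(x,\Gamma)$, define
$$
g_0=\min\{1,(2d/r-1)_+\},\qquad g_j=\min\{1,(2-\dist(\cdot,\Gamma_j)/r)_+\}\quad(j\ge1).
$$
At every point some $g_j$, $j\ge0$, equals $1$. For $j\ge1$, the support of $g_j$ lies in the corresponding set $K_j=\overline Z_y$ or $K_j=\overline B(x_l,2h)$. These sets overlap a number of times bounded in terms of $\Omega$ only. Hence the Lipschitz functions $\chi_j=g_j/(\sum_ig_i^2)^{1/2}$ satisfy
$$
\sum_{j\ge0}\chi_j^2=1,\qquad\sum_{j\ge0}|\nabla\chi_j|^2\le C(\delta h)^{-2}\,{\bf 1}_{\{d\le h\}} .
$$

{\it Step 2: localization.} Let $u\in\XT(\Omega)$. Since $\sum_j\chi_j\nabla\chi_j=0$,
\begin{align*}
\sum_{j\ge0}q(\chi_ju)&=q(u)+\sum_{j\ge0}\int_\Omega\bigl(|\nabla\chi_j\times u|^2+\theta|\nabla\chi_j\cdot u|^2\bigr)dx\\
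&\le q(u)+b_0h^{-2}\int_{\Omega\cap\{d\le h\}}|u|^2dx .
\end{align*}
Here $b_0$ depends on $\Omega$, $\theta$ and $\delta$, but not on $\tau$ or $h$. Put $b=b_0+|\alpha|$. Since $\chi_0u\in X_0$, we obtain
\begin{equation}\label{ims}
\nn(\Omega,\R^3;\Lambda,\alpha)\le\ind(t_0,X_0)+\sum_{j\ge1}\nn(\Omega,K_j;\Lambda,bh^{-2}),
\end{equation}
where $t_0(v)=a(v)-b_0h^{-2}\int_{\Omega\cap\{d\le h\}}|v|^2dx$.

{\it Step 3: the interior term.} The form $\frac12q-\alpha\|\cdot\|^2$ has finite index on $X_0$. Cover $\{d\le h\}$ by grid cubes of side $c_0h$. If $c_0$ is small enough in terms of $b_0$ and $\theta$, the Poincar\'e inequality gives
$$
b_0h^{-2}\int_{\{d\le h\}}|\widetilde v|^2dx\le\tfrac12\min\{1,\theta\}\|\nabla v\|^2\le\tfrac12q(v)
$$
for every $v\in X_0$ such that $\widetilde v$ has zero mean on each cube. The set $\{d\le3h\}$ has volume $O(h)$, so $O(c_0^{-3}h^{-2})$ cubes suffice. Thus $\ind(t_0,X_0)\le C_\delta h^{-2}$, with $C_\delta$ independent of $\tau$ and $h$.

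{\it Step 4: conclusion.} We now choose $L$ large and $\tau$ as in Proposition~\ref{cell}, for the above $\delta$ and $b$, and we put $h=L/\Lambda$. For small $h$, each ball $\overline B(x_l,2h)$ lies in some $B_i$. By \eqref{scale} and Lemma~\ref{rough}, its contribution to \eqref{ims} is bounded independently of $h$. So these balls contribute $o(h^{-2})$ in total.

Each good $y$ contributes at most $(1+\delta)c_\theta J(\phi_y)L^2$. Since $\sigma(\Gamma_y)\ge h^2/4$, we have
$$
h^2J(\phi_y)\le\sigma(\Gamma_y)+(1-s^2)h^2\sqrt{1+M^2}\le(1+C\delta)\,\sigma(\Gamma_y),
$$
with $C$ depending only on $M$. Therefore
$$
\limsup_{\Lambda\to+\infty}\frac{N(\Lambda)}{\Lambda^2}\le(1+\delta)(1+C\delta)\,c_\theta\,\sigma(\Gamma)+\frac{C_\delta}{L^2}.
$$
We let first $L\to\infty$ and then $\delta\to0$. \eop

\section{Appendix: optimality}\label{app}

\begin{thm}\label{optimal}
Let $\alpha\in\R$ and $\theta>0$.
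\begin{itemize}
\item[(i)] Let $\varpi:(0,\infty)\to(0,\infty)$ be non-decreasing, with $\varpi(t)/t\to\infty$ as $t\to0$. There is a bounded domain $\Omega$ with the following properties. Its boundary has finite area and is $C^\infty$ except at one point, near which it is the graph of a continuous function with modulus of continuity $\varpi$. There are smooth fields $u_j$, tangential on $\Gamma$ and with disjoint supports, such that $\|u_j\|_\partial=1$ and $\|u_j\|_X\to0$.
\item[(ii)] Let $\varrho$ be a positive function with $\varrho(\Lambda)\to0$ as $\Lambda\to+\infty$. There is a bounded Lipschitz domain, whose boundary is $C^\infty$ except at one point, such that
$$
\limsup_{\Lambda\to+\infty}\frac{N(\Lambda)-c_\theta\,\sigma(\Gamma)\Lambda^2}{\varrho(\Lambda)\Lambda^2}=+\infty .
$$
\end{itemize}
\end{thm}

In case (i) the trace is unbounded on $\XT(\Omega)$. It remains non-compact if $\|u\|_\partial$ is added to the energy norm. Moreover, the form $a-\Lambda\|\cdot\|_\partial^2$ has infinite index for every $\Lambda>0$, so the min-max values do not diverge. The choice $\varpi(t)=t\log({\rm e}+1/t)$ gives a single example which is of class $C^{0,\gamma}$ for all $\gamma<1$.

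\medskip
\pf Let $\Omega_0$ be a bounded $C^\infty$ domain which coincides with $\{x_3>0\}$ in the cube $(-2,2)^3$. Fix $\zeta\in C_c^\infty(2S)$ with $0\le\zeta\le1$ and $\zeta=1$ on $\overline S$. For $j\ge1$ put $r_j=2^{-j-3}$, $y_j=(4r_j,0)$ and
$$
\phi_j(x')=m_j\epsilon_j\,\zeta\Bigl(\frac{x'-y_j}{r_j}\Bigr)\sin\frac{x_1}{\epsilon_j},\qquad m_j\ge1,\quad0<m_j\epsilon_j\le r_j/8 .
$$
These functions have disjoint supports, and $|\nabla\phi_j|\le C_0m_j$. We obtain $\Omega$ from $\Omega_0$ by replacing $\{x_3>0\}$ with $\{x_3>\sum_j\phi_j\}$ in the cube.

Fix $\psi\in C_c^\infty((-\frac12,\frac12)^3)$ equal to $1$ on $[-\frac14,\frac14]^3$. Given a square $y+sS\subset y_j+r_jS$ with $s\ge8m_j\epsilon_j$, define
$$
u(x)=\psi\bigl((x-(y,0))/s\bigr)\,e_2 .
$$
Over this square the boundary is invariant in the direction $e_2$, so $u$ is tangential. Over $y+\frac s2S$ we have $|u|=1$ on $\Gamma$, and the area element is at least $m_j|\cos(x_1/\epsilon_j)|$. Hence $\|u\|_\partial^2\ge m_js^2/(4\pi)$. On the other hand, $q(u)\le Cs$ and $\|u\|^2\le Cs^3$. Thus
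\begin{equation}\label{bump}
q(u)+(1+|\alpha|)\|u\|^2\le\frac{C_1}{m_js}\,\|u\|_\partial^2 ,
\end{equation}
where $C_1$ depends only on $\alpha$ and $\theta$.

(i) Take $m_j=r_j^{-3/2}$. The area is finite because $\sum m_jr_j^2<\infty$. Choose $t_j>0$ such that $C_0m_jt\le2^{-j}\varpi(t)$ for $t\le t_j$. Then choose $\epsilon_j\le r_j/(8m_j)$ with $2m_j\epsilon_j\le2^{-j}\varpi(t_j)$. The function $\phi_j$ has modulus of continuity $2^{-j}\varpi$, so $\sum_j\phi_j$ has modulus $\varpi$. For $s=r_j$, the constant in \eqref{bump} is $C_1r_j^{1/2}$, which tends to zero. Normalizing the corresponding fields gives the $u_j$.

(ii) Take $m_j=m$ for all $j$, so that $\Omega$ is Lipschitz. Let $P_j=[-5r_j,5r_j]^3$. Whatever the choice of the $\epsilon_i$, we have $\sigma(\Gamma\cap P_j)\le C_2mr_j^2$ with an absolute constant $C_2$. We fix $m\ge1$ so large that
$$
\frac{m^2}{16C_1^2}\ge c_\theta C_2m+3 .
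$$
Suppose that $\epsilon_1,\dots,\epsilon_{j-1}$ have been chosen, and let $\Omega_{j-1}$ be the domain built with $\phi_1,\dots,\phi_{j-1}$ only. It coincides with $\Omega$ outside $P_j$, independently of the later choices. By Proposition~\ref{lower} applied to $\Omega_{j-1}$, we can choose $\Lambda_j\ge j/r_j$ such that
$$
s_j:=\frac{2C_1}{m\Lambda_j}\le r_j,\qquad\varrho(\Lambda_j)\le\frac{r_j^2}j,\qquad
\nn(\Omega,\R^3\setminus P_j;\Lambda_j,\alpha)\ge\bigl(c_\theta\,\sigma(\Gamma\setminus P_j)-r_j^2\bigr)\Lambda_j^2 .
$$
We then set $\epsilon_j=s_j/(8m)$.

The square $y_j+r_jS$ contains at least $(r_j/2s_j)^2=m^2r_j^2\Lambda_j^2/(16C_1^2)$ disjoint squares of side $s_j$. The associated fields have disjoint supports contained in $P_j$. By \eqref{bump} they satisfy $a(u)\le\frac12\Lambda_j\|u\|_\partial^2$. Adding them to the test space supported outside $P_j$, and using the choice of $m$, we find
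$$
\nn(\Omega,\R^3;\Lambda_j,\alpha)\ge c_\theta\,\sigma(\Gamma)\Lambda_j^2+2r_j^2\Lambda_j^2 .
$$
Since $r_j\Lambda_j\to\infty$, inequality \eqref{count} gives, for large $j$,
$$
N(\Lambda_j)-c_\theta\,\sigma(\Gamma)\Lambda_j^2\ge r_j^2\Lambda_j^2\ge j\,\varrho(\Lambda_j)\Lambda_j^2 .
$$
This proves (ii). \eop

\end{document}
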